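\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\indent\sc Remark}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\supp{\operatorname{supp}}

\title{\textbf{A short proof of the $L^p\to L^q$ estimates for maximal functions
with nonisotropic dilations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification}: 42B20, 42B25.}
\footnotetext{\emph{Key words and phrases}: Maximal function, nonisotropic dilations,
cinematic curvature, $L^p$ improving.}}

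\begin{abstract}
This article gives a short proof of the $L^p\to L^q$ estimates of Li and Wang for the local
maximal function along the curve $(x,x^2\phi(x))$ with dilations $(tx_1,t^2x_2)$. Earlier
proofs deal with a sequence of Fourier integral operators whose cinematic curvature tends
to zero. We show that this degeneracy comes only from the choice of parameter: after
rescaling, all dyadic pieces are dominated by a single maximal operator with non-vanishing
cinematic curvature. The $L^p$-improving bound for that operator is then proved by an
elementary argument, with the classical $L^4$ estimate of Mockenhaupt, Seeger and Sogge as
the only non-elementary input. The corresponding theorems for hypersurfaces in $\R^3$
follow, and the range of exponents in the plane is shown to be sharp up to the boundary.
\end{abstract}

\section{Introduction}

By theorems of Stein \cite{St} for $n\ge3$ and Bourgain \cite{Bo} for $n=2$, the spherical
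maximal function is bounded on $L^p(\R^n)$ when $p>n/(n-1)$. Sogge \cite{So} and
Mockenhaupt--Seeger--Sogge \cite{MSS} extended the planar result to families of curves with
cinematic curvature. When the radii are confined to $[1,2]$, the circular maximal function
also improves integrability. Schlag \cite{Sc1,Sc2} proved that it maps $L^p$ to $L^q$ for
$(1/p,1/q)$ in
\begin{equation}\label{region}
\Delta:=\Bigl\{\Bigl(\frac1p,\frac1q\Bigr):\ \frac1{2p}<\frac1q\le\frac1p,\quad
\frac1q>\frac3p-1\Bigr\}.
\end{equation}
The closure of $\Delta$ is the triangle with vertices $(0,0)$, $(1/2,1/2)$, $(2/5,1/5)$. For
the approach through local smoothing, endpoint bounds and variable coefficients, see
Schlag--Sogge \cite{SS} and Lee \cite{Le1,Le2}.

Nonisotropic dilations raise a further problem when they almost preserve the curve, as the
dilations $(tx_1,t^2x_2)$ do for a perturbed parabola through the origin. The cinematic
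curvature of the rescaled dyadic pieces of the curve then tends to zero. Li \cite{Li}
obtained the $L^p$ bounds in this situation by following the dependence of the $L^4$ local
smoothing estimate on the curvature. Li--Wang \cite{LW} obtained the $L^p\to L^q$ bounds.
Their proof compares the frequency with the size of the curvature. It uses kernel estimates
in one range, a Whitney decomposition and the bilinear theorem of \cite{Le2} in the other,
and finally interpolates with the theorem of \cite{Li}. The later extensions to curves of
finite type \cite{LWZ} and to fractal sets of dilations \cite{LW2} also work with
degenerating Fourier integral operators.

We prove the theorems of \cite{LW} without such operators. The planar theorem is stated in
Subsection \ref{sub1}, and the theorems in $\R^3$ in Subsection \ref{sub2}.

\subsection{Main theorem for curves in $\R^2$}\label{sub1}

Let $\phi$ be real-valued and smooth near the origin, with
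\begin{equation}\label{phi}
\phi(0)\ne0,\qquad \phi'(0)\ne0 .
\end{equation}
Throughout, $\eta$ is a bounded cutoff function supported sufficiently close to the origin.

\begin{thm}[{\cite[Theorem 1.1]{LW}}]\label{main}
Let $\phi$ satisfy \eqref{phi}, and put
\[
\M f(y):=\sup_{t\in[1,2]}\Bigl|\int_\R f(y_1-tx,\,y_2-t^2x^2\phi(x))\,\eta(x)\,dx\Bigr| .
\]
If $(1/p,1/q)\in\Delta$, then
\begin{equation}\label{goal}
\|\M f\|_{q}\le C_{p,q}\|f\|_{p},\qquad f\in C_0^\infty(\R^2).
\end{equation}
\end{thm}

The proof has two parts.

(i) The piece $|tx|\approx2^{-k}$ of the dilated curve rescales to
$u\mapsto(u,u^2\phi(su))$, where $u\approx1$ and $s=\pm2^{-k}/t$. Thus $k$ and $t$ enter only
through $s$. In the parameter $s$, these curves have non-vanishing cinematic curvature, even
at $s=0$. The small factor seen in the parameter $t$ is just $ds/dt$. Taking the supremum
over all small $s$ gives one operator $\N$ that controls every piece, and it remains to sum a
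geometric series. This is done in Section \ref{sec2}.

(ii) The $L^p\to L^q$ bound for $\N$ is a standard consequence of the nondegenerate local
smoothing estimates in \cite{MSS,SS,Le2}, so the proof could end with (i). To avoid quoting
any $L^p$-improving result, we prove this bound in Section \ref{sec3}. At the vertex
$(2/5,1/5)$ we need only H\"older's inequality, Taylor's formula, van der Corput's lemma and
Plancherel's theorem. The $L^4\to L^4$ estimate of \cite{MSS} then sums the frequencies.

\begin{rem}
The dyadic decomposition and rescaling in (i) are those of \cite{Io,Li,LW}, and the
substitution $v=tx$ is used for other purposes in \cite{LW,LW2}. What we add is the merging
of $k$ and $t$ into one parameter. This step uses $\phi'(0)\ne0$, so it does not cover the
higher order perturbations in \cite{Li,LWZ,LW2}. For $L^p$ bounds, Chen--Guo \cite{CG} also
rescale degenerate analytic families to uniformly curved ones. In (ii), the interpolation
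scheme and the idea of combining the geometry of the curves with an $L^2$ estimate on small
balls are due to Schlag \cite{Sc1,Sc2}. We replace his combinatorial argument by a reverse
Hardy--Littlewood--Sobolev inequality and an $L^2$ computation in the style of C\'ordoba
\cite{Co} on pairs of points. This may be viewed as a physical space version of the bilinear
$L^2$ method of \cite{SS}.
\end{rem}

Section \ref{sec4} shows that \eqref{goal} fails outside the closure of $\Delta$, a question
left open in \cite{LW}.

\subsection{Main theorems for surfaces in $\R^3$}\label{sub2}

Let $\delta_t(x)=(t^{a_1}x_1,t^{a_2}x_2,t^{a_3}x_3)$, let $\Phi$ be real-valued and smooth near
$0\in\R^2$, and put
\[
\M_\Phi f(y):=\sup_{t\in[1,2]}\Bigl|\int_{\R^2}
f\bigl(y-\delta_t(x_1,x_2,\Phi(x_1,x_2))\bigr)\eta(x)\,dx\Bigr|,\qquad f\in C_0^\infty(\R^3).
\]
The two cases below are the two theorems on surfaces in \cite{LW}.

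\begin{thm}[\cite{LW}]\label{surfaces}
The estimate $\|\M_\Phi f\|_q\le C_{p,q}\|f\|_p$ holds for $(1/p,1/q)\in\Delta$ in each of the
following cases:

{\rm(a)} $2a_2=a_3$ and $\Phi(x)=x_2^2\phi(x_2)$, with $\phi$ as in \eqref{phi};

{\rm(b)} $2a_2\ne a_3$, $\partial_2\Phi(0)=0$ and $\partial_2^2\Phi(0)\ne0$.
\end{thm}

Both cases follow from Section \ref{sec2} by freezing the first variable, as in
\cite{Li,LW}. Given $\epsilon>0$, if $\supp\eta$ is small enough, the substitution
$v=t^{a_1}x_1$ gives
\begin{equation}\label{freeze}
\M_\Phi f(y)\lesssim\int_{|v|\le\epsilon}\N_v\bigl[|f|(y_1-v,\cdot)\bigr](y_2,y_3)\,dv
\end{equation}
with planar maximal operators $\N_v$. In case (a), $\N_v$ is the operator of Theorem
\ref{main} with $t^{a_2}$ in place of $t$. In case (b), after the further substitution
$u=t^{a_2}x_2$, it is the operator of Theorem \ref{curved} with $S=[1,2]$,
$J=[-\epsilon,\epsilon]$ and
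\[
\gamma(s,u)=s^{a_3}\Phi(s^{-a_1}v,s^{-a_2}u).
\]
At $u=v=0$ we have $\gamma_{su}=0$ and $\gamma_{uu}=s^{a_3-2a_2}\partial_2^2\Phi(0)$, so that
$\gamma_{uu}\gamma_{suu}\ne0$. Hence condition \eqref{curv} holds for all $|v|\le\epsilon$ if
$\epsilon$ is small. In both cases $\N_v:L^p\to L^q$ is bounded uniformly in $v$. By
\eqref{freeze} and Minkowski's inequality,
\[
\|\M_\Phi f(y_1,\cdot)\|_q\lesssim\int_{|v|\le\epsilon}\|f(y_1-v,\cdot)\|_p\,dv .
\]
Since $p\le q$, Young's inequality in $y_1$ proves Theorem \ref{surfaces}.

\section{Proof of Theorem \ref{main}}\label{sec2}

Let $S$ and $J$ be compact intervals, and let $\gamma(s,u)$ be real-valued and smooth near
$S\times J$. We assume the following form of the cinematic curvature condition, with all
extrema taken over $S\times J$:
\begin{equation}\label{curv}
\inf|\gamma_{uu}|\cdot\inf|\gamma_{suu}|>\sup|\gamma_{su}|\cdot\sup|\gamma_{uuu}| .
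\end{equation}
For a smooth function $\chi\ge0$ supported in the interior of $J$, define
\[
A_sf(y):=\int f(y_1-u,\,y_2-\gamma(s,u))\chi(u)\,du,\qquad \N f:=\sup_{s\in S}|A_sf| .
\]
The next theorem is proved in Section \ref{sec3}.

\begin{thm}\label{curved}
Assume \eqref{curv}, and let $(1/p,1/q)\in\Delta$. Then $\|\N f\|_q\le C\|f\|_p$ for all
continuous $f$ with compact support. The constant is uniform over any compact smooth family
of functions $\gamma$ satisfying \eqref{curv}.
\end{thm}

We apply it to the single function
\[
\gamma(s,u):=u^2\phi(su),\qquad S=[-s_0,s_0],\quad J=[1/2,3],
\]
with $\chi=1$ on $[1,2]$. At $s=0$,
\[
\gamma_{uu}=2\phi(0),\qquad \gamma_{suu}=6u\phi'(0),\qquad \gamma_{uuu}=0 .
\]
By \eqref{phi} and continuity, \eqref{curv} holds if $s_0>0$ is small enough.

Let $\supp\eta\subset[-s_0/2,s_0/2]$. The substitution $v=tx$ gives
\[
\M f(y)\lesssim\sup_{t\in[1,2]}\int_{|v|\le s_0}|f|\bigl(y-(v,v^2\phi(v/t))\bigr)\,dv .
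\]
Every $v\neq0$ in this integral can be written as $v=ru$, with $u\in[1,2]$ and
$r\in\mathcal{D}:=\{\pm2^{-k}:2^{-k}\le s_0\}$. With $D_r(x):=(rx_1,r^2x_2)$ we have
\begin{equation}\label{key}
\bigl(v,v^2\phi(v/t)\bigr)=D_r\bigl(u,\gamma(r/t,u)\bigr),\qquad r/t\in S .
\end{equation}
Therefore
\[
\M f(y)\lesssim\sum_{r\in\mathcal D}|r|\;\N(|f|\circ D_r)(D_r^{-1}y).
\]
Since $|\det D_r|=|r|^3$, Theorem \ref{curved} yields
\[
\|\M f\|_q\lesssim\sum_{r\in\mathcal D}|r|^{1-3(\frac1p-\frac1q)}\|f\|_p .
\]
The series converges because $1/p-1/q<1/5$ on $\Delta$. This proves Theorem \ref{main}.
\qed

\medskip
The same proof applies to continuous $f$ with compact support and, after shrinking
$\supp\eta$, to $t$ in any compact subinterval of $(0,\infty)$. This is the form used in
Theorem \ref{surfaces}(a).

\section{Proof of Theorem \ref{curved}}\label{sec3}

We quote the following diagonal estimate. It is the $L^4$ local smoothing estimate of
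\cite{MSS} combined with Sobolev embedding in $s$; a gain of this kind goes back to
\cite{So}. For the curvature condition written in terms of $\gamma$, see also \cite{CGY}.

\begin{thm}[\cite{So,MSS}]\label{mss}
Suppose that $\gamma_{uu}\ne0$ and $\gamma_{uu}\gamma_{suu}-\gamma_{su}\gamma_{uuu}\ne0$ on
$S\times J$. Then there are $c\in(0,1)$ and $C$ such that
\[
\|\N f\|_4\le C\lambda^{-c}\|f\|_4
\]
whenever $\lambda\ge1$ and $\hat f$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. The
constants are uniform over compact smooth families of such $\gamma$.
\end{thm}

The hypotheses follow from \eqref{curv}. The uniformity, which is also used in
\cite{IKM,Li}, is needed only for Theorem \ref{surfaces}(b). All other constants in this
section depend on $\gamma$ only through bounds for its derivatives and the gap in
\eqref{curv}.

Fix a smooth $\psi\ge0$ on $\R^2$ with integral $1$, supported in a ball about $0$ of radius
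less than $\operatorname{dist}(\supp\chi,\partial J)$. Put $\psi_j=4^j\psi(2^j\cdot)$ and
\[
P_0f:=\psi_0*f,\qquad P_jf:=(\psi_j-\psi_{j-1})*f\quad(j\ge1).
\]
For fixed $j\ge0$, write $\delta=2^{-j}$, $w=(y,s)\in\R^2\times S$ and
$A_s(\psi_j*f)(y)=\int f(z)\mu_w(z)\,dz$. The kernel
$\mu_w(z)=\int\psi_j(y-z-(u,\gamma(s,u)))\chi(u)\,du$ satisfies
\begin{equation}\label{kernel}
0\le\mu_w\lesssim\delta^{-1}\mathbf 1_{\Gamma_w},\qquad
\Gamma_w:=\{z:\ y_1-z_1\in J,\ |y_2-z_2-\gamma(s,y_1-z_1)|\le C\delta\}.
\end{equation}
Theorem \ref{curved} will follow from two lemmas.

\begin{lem}\label{L2}
We have $\|\N P_jf\|_2\lesssim\|f\|_2$. Moreover, if $B\subset\R^2$ is a square of side $r$
and $S'\subset S$ is an interval of length at most $r$, then
\begin{equation}\label{small}
\Bigl\|\sup_{s\in S'}|A_s(\psi_j*f)|\Bigr\|_{L^2(B)}\lesssim(j+1)\,r^{1/2}\|f\|_2 .
\end{equation}
\end{lem}

\begin{lem}\label{L5}
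We have $\|\N(\psi_j*f)\|_5\lesssim(j+1)^{3/5}\|f\|_{5/2}$.
\end{lem}

Assume these for the moment. Let $L_i$, $i\ge0$, be the usual inhomogeneous
Littlewood--Paley projections. For $j\ge1$ the kernel of $P_j$ has mean zero and is supported
in $|z|\lesssim2^{-j}$. Hence the kernel of $L_iP_j$ has $L^1$ norm $O(\min\{1,2^{i-j}\})$.
Theorem \ref{mss}, together with the trivial bound for $i=0$, gives
\[
\|\N P_jf\|_4\lesssim\sum_{i\ge0}2^{-ci}\min\{1,2^{i-j}\}\|f\|_4\lesssim2^{-cj}\|f\|_4 .
\]
By the two lemmas and the trivial $L^\infty$ bound, $\N P_j$ has norm $O(j+1)$ at each of
the vertices $(0,0)$, $(1/2,1/2)$, $(2/5,1/5)$. A point of $\Delta$ is a convex combination
of these vertices with positive weights on the first two. It is therefore a convex
combination of the vertices and $(1/4,1/4)$, with positive weight on $(1/4,1/4)$. We
linearize the supremum by a measurable function $s(y)$ and apply the Riesz--Thorin theorem.
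This gives $\|\N P_jf\|_q\lesssim2^{-c'j}\|f\|_p$ for some $c'=c'(p,q)>0$. Since
$\sum_jP_jf$ converges uniformly to $f$, we have $\N f\le\sum_j\N P_jf$, and Theorem
\ref{curved} follows.

\begin{proof}[Proof of Lemma \ref{L2}]
Since $\gamma_{uu}\ne0$, van der Corput's lemma shows that the multipliers of $A_s$ and
$\partial_sA_s$ are $O((1+|\xi|)^{-1/2})$ and $O((1+|\xi|)^{1/2})$. The multiplier of $P_i$ is
$O(\min\{\rho,\rho^{-1}\})$, where $\rho=2^{-i}(1+|\xi|)$. Thus $A_sP_i$ and $\partial_sA_sP_i$
have $L^2$ operator norms $O(2^{-i/2})$ and $O(2^{i/2})$. Fix $s_1\in S'$ and apply
\[
\sup_{S'}|U|^2\le|U(s_1)|^2+2\int_{S'}|U||U'|\,ds
\]
to $U(s)=A_sP_if(y)$. Integrating in $y$, we obtain
\begin{equation}\label{sob}
\Bigl\|\sup_{s\in S'}|A_sP_if|\Bigr\|_2\lesssim(2^{-i}+|S'|)^{1/2}\|f\|_2 .
\end{equation}
The choice $S'=S$ gives the first assertion.

For \eqref{small}, write $\psi_j*f=\sum_{i=0}^jP_if$. If $2^{-i}\le r$, the $i$th term
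contributes $O(r^{1/2}\|f\|_2)$ by \eqref{sob}. If $2^{-i}>r$, we use the pointwise bound
$|A_sP_if|\lesssim2^{i/2}\|f\|_2\le r^{-1/2}\|f\|_2$, which follows from \eqref{kernel} and the
Cauchy--Schwarz inequality. As $|B|^{1/2}=r$, the contribution is again $O(r^{1/2}\|f\|_2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
We may assume that $f$ is nonnegative and bounded. Put $F=f^{5/4}$.

\medskip
\emph{Step 1: one curve.} We claim that
\begin{equation}\label{one}
\Bigl(\int f\mu_w\Bigr)^{5/2}\lesssim
\iint F(z)F(z')\,|z_1-z_1'|^{1/2}\mu_w(z)\mu_w(z')\,dz\,dz' .
\end{equation}
This is a form of the reverse Hardy--Littlewood--Sobolev inequality \cite{Be,DZ}. We prove
it by the usual argument for Carlson's inequality (compare \cite{CD}). Set
\[
m=\int F\mu_w,\qquad H(x)=\int F(z)|z_1-x|^{1/2}\mu_w(z)\,dz\quad(x\in\R),
\]
and assume $m>0$, since otherwise there is nothing to prove. By \eqref{kernel},
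$\int\mu_w(z)\,dz_2\lesssim1$. Splitting the integral at $|z_1-x|=R$ and using H\"older's
inequality with exponents $5/4$ and $5$ on each part, we get
\[
\int f\mu_w\lesssim m^{4/5}R^{1/5}+H(x)^{4/5}R^{-1/5}.
\]
The choice $R=(H(x)/m)^2$ gives $(\int f\mu_w)^{5/2}\lesssim mH(x)$ for every $x$. Now put
$x=z_1'$ and integrate against the probability measure $m^{-1}F(z')\mu_w(z')\,dz'$. This
proves \eqref{one}.

\medskip
\emph{Step 2: two curves.} We claim that for $w=(y,s)$, $w'=(y',s')$ and
$z\in\Gamma_w\cap\Gamma_{w'}$,
\begin{equation}\label{two}
\int|z_1-z_1'|\,\mu_w(z')\mu_{w'}(z')\,dz'\lesssim\frac1{\delta+|w-w'|}.
\end{equation}
This is a weighted variant of the familiar bound for the intersection of two annuli
\cite{KW}. The weight removes the loss caused by tangency.

On the interval $J'=(y_1-J)\cap(y_1'-J)$ let
\[
h(x)=y_2-\gamma(s,y_1-x)-y_2'+\gamma(s',y_1'-x),\qquad X=\{x\in J':|h(x)|\le2C\delta\}.
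\]
By \eqref{kernel}, $z_1\in X$, and the left side of \eqref{two} is
$\lesssim\delta^{-1}\int_X|x-z_1|\,dx\lesssim\delta^{-1}$. Put $a=|y_1-y_1'|$, $b=|s-s'|$ and
$d=a+b$. From $z_1\in X$ we get $|y_2-y_2'|\lesssim\delta+d$, hence $|w-w'|\lesssim\delta+d$.
So it suffices to show, for $d>0$, that
\begin{equation}\label{sub}
\int_X|x-z_1|\,dx\lesssim\delta/d .
\end{equation}

Write \eqref{curv} as $\alpha_1\alpha_2>\beta_1\beta_2$, with the factors in the same order.
By the mean value theorem, on $J'$ we have
\[
|h'|\ge\ell_1:=\alpha_1a-\beta_1b,\qquad |h''|\ge\ell_2:=\alpha_2b-\beta_2a .
\]
Since $(\alpha_2+\beta_2)\ell_1+(\alpha_1+\beta_1)\ell_2=(\alpha_1\alpha_2-\beta_1\beta_2)d$,
either $|h'|\gtrsim d$ on all of $J'$ or $|h''|\gtrsim d$ on all of $J'$. In both cases $h$
has at most two intervals of monotonicity, so $\int_X|h'|\lesssim\delta$. Also
\[
d\,|x-z_1|^2\lesssim\delta+|h'(x)|\,|x-z_1|\qquad(x\in X).
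\]
This is clear in the first case, and in the second it follows by expanding $h(z_1)$ about
$x$ to second order. Hence each $x\in X$ satisfies $|x-z_1|\lesssim(\delta/d)^{1/2}$ or
$|x-z_1|\lesssim|h'(x)|/d$. The points of either kind contribute $O(\delta/d)$ to the
integral in \eqref{sub}. This proves \eqref{two}.

\medskip
\emph{Step 3: duality.} Let $w(y)=(y,s(y))$ with $s:\R^2\to S$ measurable, and let $g\ge0$
satisfy $\|g\|_2=1$. By \eqref{one} and the Cauchy--Schwarz inequality on $\R^4$,
\begin{equation}\label{dual}
\int g(y)\Bigl(\int f\mu_{w(y)}\Bigr)^{5/2}dy\lesssim\|F\|_2^2\,\|G\|_{L^2(\R^4)}
=\|f\|_{5/2}^{5/2}\,\|G\|_{L^2(\R^4)},
\end{equation}
where
\[
G(z,z')=|z_1-z_1'|^{1/2}\int g(y)\mu_{w(y)}(z)\mu_{w(y)}(z')\,dy .
\]
Expanding $G^2$ and integrating in $z'$ by means of \eqref{two}, we find
\[
\|G\|_{2}^2\lesssim\iint
\frac{g(y)g(y')\,\langle\mu_{w(y)},\mu_{w(y')}\rangle}{\delta+|w(y)-w(y')|}\,dy\,dy' .
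\]
The integrand is nonnegative and vanishes unless $|w(y)-w(y')|\lesssim1$. We sort the pairs
$(y,y')$ by the dyadic number $r$ for which the denominator lies in $(r/2,r]$. Only $O(j+1)$
values of $r$ occur. For each of them, tile $\R^3$ by cubes $Q$ of side $r$ and put
$E_Q=\{y:w(y)\in3Q\}$. The sets $E_Q$ have bounded overlap, and every pair belonging to $r$
lies in some $E_Q\times E_Q$. By the dual form of \eqref{small}, these pairs contribute at
most
\[
\frac2r\sum_Q\Bigl\|\int_{E_Q}g(y)\mu_{w(y)}\,dy\Bigr\|_2^2
\lesssim(j+1)^2\sum_Q\int_{E_Q}g^2\lesssim(j+1)^2 .
\]
Thus $\|G\|_2\lesssim(j+1)^{3/2}$. Taking the supremum over $g$ and $s(\cdot)$ in
\eqref{dual}, we conclude that
$\|\N(\psi_j*f)\|_5^{5/2}\lesssim(j+1)^{3/2}\|f\|_{5/2}^{5/2}$.
\end{proof}

\section{Necessary conditions}\label{sec4}

The first two conditions below are stated in \cite[Theorem 4.1]{LW}, together with
$1/q\ge2/p-1$. The identity \eqref{key} lets us carry over all the standard examples for
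circles \cite{Sc2,SS}, including the Knapp example, which gives the third condition.

\begin{thm}
Let $\phi$ satisfy \eqref{phi}, and let $\eta\ge0$ be continuous with $\eta(0)>0$. If
\eqref{goal} holds, then
\[
\frac1q\le\frac1p,\qquad \frac1q\ge\frac1{2p},\qquad \frac1q\ge\frac3p-1 .
\]
\end{thm}

\begin{proof}
Let $\gamma(s,u)=u^2\phi(su)$ and fix a small $r>0$. By \eqref{key}, the estimate
\eqref{goal} implies the same estimate, for $f\ge0$, for the operator
\[
\N_rf(y):=\sup_{r/2\le s\le r}\int_1^2f\bigl(y-(u,\gamma(s,u))\bigr)\,du .
\]
By monotone convergence we may test it on characteristic functions of open sets.

Sums of widely separated translates of one function give $1/q\le1/p$. Next let $f$ be the
characteristic function of the $\delta$-neighborhood of $\{-(u,\gamma(r,u)):1\le u\le2\}$.
Then $\N_rf(y)=1$ for $|y|<\delta$. So $\delta^{2/q}\lesssim\delta^{1/p}$ as $\delta\to0$,
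which gives $1/q\ge1/(2p)$.

Finally, put $\kappa=\gamma_u(0,3/2)$. Since $\gamma_{uu}\ne0$, for small $s$ there is a
smooth function $u(s)$ with $u(0)=3/2$ and $\gamma_u(s,u(s))=\kappa$. Let $Y$ be the set of
points
\[
y=\bigl(u(s),\gamma(s,u(s))\bigr)+\tau(1,\kappa),\qquad r/2\le s\le r,\quad|\tau|\le\delta^{1/2}.
\]
The quantity $y_2-\kappa y_1$ does not depend on $\tau$, and its derivative in $s$ is
$u(s)^3\phi'(su(s))\ne0$. Hence $|Y|\approx\delta^{1/2}$. Let $f$ be the characteristic
function of
\[
\{z:\ |z_1|<3\delta^{1/2},\ |z_2-\kappa z_1|<C\delta\},
\]
with $C$ large. For $y$ as above and $|u-u(s)|\le\delta^{1/2}$, Taylor's formula shows that
$y-(u,\gamma(s,u))$ lies in this parallelogram. Therefore $\N_rf\ge\delta^{1/2}$ on $Y$, and
\[
\delta^{\frac12+\frac1{2q}}\lesssim\delta^{\frac3{2p}} .
\]
Letting $\delta\to0$ gives $1/q\ge3/p-1$.
\end{proof}

\end{document}
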